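# Two-Loop Off-Shell Vertex in Scalar QED in Arbitrary Covariant Gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the off-shell scalar-photon vertex at two loops in any covariant gauge. For general mass and dimension it is reduced to a short list of integrals. For massless scalars in four dimensions we evaluate all of them at general momenta and give the transverse form factor in closed form, including vacuum polarization and the quartic coupling. The result shows that two non-perturbative forms built from the one-loop vertex fail at order $e^4$.

## I. INTRODUCTION

A truncation of the Schwinger–Dyson equations needs a model of the vertex. The Ward–Fradkin–Green–Takahashi identity (WFGTI) fixes its longitudinal part. The transverse part is constrained by the Landau–Khalatnikov–Fradkin transformation (LKFT) [1] and by perturbation theory.

For fermions, the one-loop vertex of Ball and Chiu [2] was extended to any covariant gauge in [3] and to any dimension in [4]. Gracey [5] obtained the massless off-shell vertices of QCD at two loops. Those results do not cover charged scalars.

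In scalar QED (SQED) the transverse vertex is a single function $\tau$. Bashir, Concha-Sánchez and Delbourgo [6] computed it at one loop in any gauge and dimension. They proposed non-perturbative extensions and named the two-loop vertex, first of all the massless one, as the test of these. Later work treated the one-loop Compton vertex [7], rederived the result of [6] by worldline methods [8], and matched a multiplicatively renormalizable ansatz to it [9]. To our knowledge $\tau$ has remained known only at one loop.

Here we calculate it at two loops. The basic functions are those of Ussyukina and Davydychev [10,11], who also treated integrals linear in an irreducible numerator. We need quadratic numerators as well. We obtain them from Laplace equations, a method used for scalar graphs in [12], from the "magic" identity of [13], and from the star-triangle relation [14].

Section II sets up the notation. Section III gives the vertex for any mass and dimension as integrals, which we evaluate only for $m=0$, $d=4$. The main result is Eq. (23). Section IV checks it in several limits, and Section V compares it with the proposals of [6]. The integrals are derived in the appendix.

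## II. PRELIMINARIES

### A. Notation

We work in Euclidean space with $d=4-2\epsilon$ and put
$$g=\frac{e^2}{16\pi^2},\qquad \eta=\xi-1,\qquad \int_w=(\mu^2e^{\gamma_E})^\epsilon\int\frac{d^dw}{\pi^{d/2}} .$$
There are $N$ scalars in closed loops: $N=1$ is ordinary SQED and $N=0$ is the quenched theory. The scalar enters with momentum $p$ and leaves with $k=p+q$. For any permutation $(i,j,l)$ of $(1,2,3)$, let
$$s_1=p^2,\quad s_2=k^2,\quad s_3=q^2,\quad t_i=\tfrac12(s_j+s_l-s_i),\quad \mathcal G=t_1t_2+t_2t_3+t_3t_1,$$
$$\sigma=s_1+s_2-2s_3,\quad L_i=\ln\frac{s_i}{\mu^2},\quad L_{ij}=L_i-L_j,\quad \bar L=\tfrac12(L_1+L_2),\quad \delta=\bar L-L_3 .$$
The *mirror* of an expression is its image under $1\leftrightarrow2$. The vertex is
$$\Gamma_\mu=\frac{S^{-1}(k)-S^{-1}(p)}{s_2-s_1}(k+p)_\mu+\tau\,T_\mu,\qquad T=(k\cdot q)\,p-(p\cdot q)\,k=t_1p+t_2k. \tag{1}$$
The Minkowski form factor of [6] is $-\tau$, with each $s_i$ replaced by minus the Minkowski invariant. We write $E[V]=T\cdot V/\mathcal G$, so that $E[p]=E[k]=1$, $E[q]=0$ and $E[T]=s_3$.

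### B. Longitudinal Vertex

Place the scalar in a background field $a_\mu$, and let $\Pi=-i\partial-a$, $H=\Pi^2+m^2$, $G=H^{-1}$ and $S^{-1}=H-\Sigma$. For an operator $O$, let $O(p)$ be its value at $a=0$. Let $\mathcal G\hat O$ be its matrix element of first order in $a_\mu=T_\mu e^{iq\cdot x}$. Then
$$\hat H=-2,\qquad \widehat{OO'}=\hat O\,O'(p)+O(k)\,\hat O' . \tag{2}$$
The combination $\mathcal RO=4\Pi_\mu O\Pi_\mu-\{H,O\}$ has
$$(\mathcal RO)(p)=2(s_1-m^2)O(p),\qquad \widehat{\mathcal RO}=(\sigma-2m^2)\hat O-2O(p)-2O(k). \tag{3}$$
Since $E[\Gamma]=2+\hat\Sigma$, removing the longitudinal vertex leaves
$$s_3\tau=\hat\Sigma+2\,\frac{\Sigma(k)-\Sigma(p)}{s_2-s_1}. \tag{4}$$
By the WFGTI the right side vanishes as $q\to0$, so we need $\hat\Sigma$ only up to a constant. We write $\doteq$ for equality up to a polynomial in the momenta, which in $\hat\Sigma$ is a constant.

## III. TWO-LOOP VERTEX

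### A. The Full Vertex

We begin in the Feynman gauge without closed scalar loops. Absorb $e$ into the quantum field $A$. The propagator in this field is $G_A=(H-V)^{-1}$, with $V=\Pi\cdot A+A\cdot\Pi-A^2$. The photon propagator $D$ vanishes at the origin in dimensional regularization, so averaging over $A$ gives
$$S=G+G\langle VG_AV\rangle G .$$
Let $O_w$ denote $O$ with $\Pi\to\Pi-w$, and define
$$\mathcal KO=\int_w\frac{O_w}{w^2},\qquad \mathcal LO=\int_w\frac{O_w}{w^4},\qquad B=\mathcal KG .$$

We first remove the loop momenta from the two end vertices, as in the pinch technique [15]. With $\theta=-i\partial\cdot A$,
$$V+\theta=2\Pi\cdot A-A^2,\qquad V-\theta=2A\cdot\Pi-A^2 .$$
Contracting $\theta(z)$ with $A$ is a gauge transformation. It multiplies $G_A(x,y)$ by $e^2[D(z-y)-D(z-x)]$. Hence
$$\langle\theta G_A\rangle=-\langle G_A\theta\rangle=g\mathcal KS,\qquad \langle\theta G_A\theta\rangle=-g^2\mathcal K^2S+c,$$
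where $c$ stands for tadpole constants, which vanish for $m=0$. Using $G_AV=G_AH-1$ and $VG_A=HG_A-1$ we get
$$\langle VG_AV\rangle=\langle(2\Pi\cdot A-A^2)G_A(2A\cdot\Pi-A^2)\rangle-g\{H,\mathcal KS\}-g^2\mathcal K^2S+c. \tag{5}$$

Write $\Sigma=g\Sigma_1+g^2\Sigma_2$. At first order $\Sigma_1=\mathcal RB+c$. At second order, two successive one-loop insertions give $(\Sigma_1+BH)G(\Sigma_1+HB)$, from which we subtract the reducible term $\Sigma_1G\Sigma_1$. A central seagull gives $-8\Pi_\mu B^2\Pi_\mu$, and two end seagulls give $2d\,\mathcal K^2G$. Therefore
$$\Sigma_2=\mathcal{RK}(G\Sigma_1G)+\{B,\Sigma_1\}+BHB-8\Pi_\mu B^2\Pi_\mu+(2d-1)\mathcal K^2G+X+Y+c. \tag{6}$$
Here $X$ has crossed photons and $Y$ has one end seagull:
$$\begin{aligned}
X&=4\int_{w,w'}\frac{\Pi_\mu G_w(2\Pi-2w-w')_\nu G_{w+w'}(2\Pi-w-2w')_\mu G_{w'}\Pi_\nu}{w^2w'^2},\\
Y&=-4\int_{w,w'}\frac{\Pi_\mu G_w(2\Pi-2w-w')_\mu G_{w+w'}+G_{w+w'}(2\Pi-2w-w')_\mu G_w\Pi_\mu}{w^2w'^2}.
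\end{aligned}\tag{7}$$

Scalar loops with three photon legs cancel by Furry's theorem. Vacuum polarization multiplies the transverse photon propagator by $1+gf(w^2)$. Using $2w\cdot\Pi=H-H_w+w^2$, it adds
$$\Sigma_f\doteq\mathcal R\int_w\frac{fG_w}{w^2}-H\Big(\int_w\frac{fG_w}{w^4}\Big)H-\int_wfG_w . \tag{8}$$

The LKFT [1,8] states that $S_\xi=e^{\eta g\mathcal L}S_{\xi=1}$, also with external photons attached. With $\Sigma_L=H(\mathcal LG)H$, the self-energy in any gauge is thus
$$\Sigma=g(\Sigma_1+\eta\Sigma_L)+g^2(\Sigma_2+\Sigma_f+\eta\Sigma_\eta+\eta^2\Sigma_{\eta\eta}), \tag{9}$$
$$\Sigma_\eta=H\,\mathcal L(G\Sigma_1G)\,H-\Sigma_1G\Sigma_L-\Sigma_LG\Sigma_1,\qquad \Sigma_{\eta\eta}=\tfrac12H(\mathcal L^2G)H-\Sigma_LG\Sigma_L . \tag{10}$$
Equations (2)–(4) and (6)–(10) give the two-loop vertex for all $m$, $d$ and $\xi$.

### B. Massless Scalars in Four Dimensions

From now on $m=0$. The functions $\Phi,\varphi_i,\chi,K_i,\kappa_i,F_i,R_i,h_i$ are defined in (A1)–(A2). The integrals $\Theta_i$, $J_i$ and $V_{ij}$ are given in (A7)–(A10).

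**Renormalization.** The bubble is $B(w)=1/\epsilon+\beta(w)+O(\epsilon)$, with $\beta(w)=2-\ln(w^2/\mu^2)$. We put $\beta_i=2-L_i$. The vertex subgraphs of $X$ have the pole $\Pi_\mu/\epsilon$, and those of $Y$ have $3\Pi_\mu/2\epsilon$. The subdivergences of the seven terms in (6) are therefore $1/\epsilon$ times
$$2\Sigma_1,\quad 2\Sigma_1+2\{H,B\},\quad \{H,B\},\quad -4\Sigma_1-4\{H,B\},\quad 0,\quad \Sigma_1+\{H,B\},\quad -3\Sigma_1 .$$
Their sum is $-2\Sigma_1/\epsilon$, exactly in $d$, and the one-loop field renormalization cancels it.

These poles appear through bubbles with $d$-independent coefficients, so the $\overline{\rm MS}$ subtraction amounts to $B\to\beta$. The remaining overall divergence is polynomial. Charge renormalization gives $f=\frac N3[\ln(w^2/\mu^2)-\frac83]$. The pole of $\mathcal L$ factors out of the LKFT, after which $\mathcal L$ is multiplication by $-\ln(\mu^2x^2e^{2\gamma_E}/4)$ in coordinate space.

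**The first five terms of (6).** We have $\hat G=2/(s_1s_2)$, $\hat B=\varphi_3$ and
$$\hat\Sigma_1=\sigma\varphi_3-2(\beta_1+\beta_2),\qquad \widehat{G\Sigma_1G}=\frac{\sigma\varphi_3+2(\beta_1+\beta_2)}{s_1s_2}.$$
By (A7), (A10) and (A15),
$$\widehat{\mathcal K(G\Sigma_1G)}=2V_{21}+2V_{12}-2s_3\kappa_3+\Theta_1+\Theta_2=2(3-\bar L)\varphi_3-s_3(\kappa_1+\kappa_2+2\kappa_3).$$
The value of this operator at $a=0$ is $\doteq 2h_1$. Also $\widehat{\mathcal K^2G}=2E[J_3]$. The five terms add up to
$$\begin{aligned}
&-\sigma s_3(\kappa_1+\kappa_2+2\kappa_3)+\big[2\sigma(3-\bar L)+2s_3(\beta_1+\beta_2)-3(s_2\beta_1+s_1\beta_2)\big]\varphi_3\\
&-4(h_1+h_2)+6(\beta_1^2+\beta_2^2-\beta_1\beta_2)-\tfrac72(\chi+2\bar L).
\end{aligned}\tag{11}$$

**The terms $X$ and $Y$.** Introduce the points $y_1=-q$, $y_2=0$, $y_3=p$, with $D_i=(x-y_i)^2$ and $D_i'=(x'-y_i)^2$. Let
$$P[n]=\int_{x,x'}\frac{n}{D_1D_2D_3\,(x-x')^2D_2'D_3'},\qquad U=x+p-2x' .$$
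In the vertex subgraph of $X$ we use $2p\cdot(2x-x')=s_1+2D_2-2D_3+D_3'-D_2'$. The table lists the attachments of the external photon to the left half of $X$ and to the second term of $Y$.

| Attachment | Contribution |
|---|---|
| $X$: $\Pi_\mu$ | $-X(p)/s_1\doteq-4h_1-3L_1$ |
| $X$: $G_w$ | $4P\big[(s_1+2D_2-2D_3)\,k\cdot U\,E[x]\big]+2t_3\Theta_2$ |
| $X$: next vertex | $-8P[D_2\,k\cdot U]$ |
| $Y$: $\Pi_\mu$ | $3h_2+\frac32L_2$ |
| $Y$: $G_w$ | $-3(s_2-s_3)\Theta_1-3h_2-\frac32L_2$ |
| $Y$: vertex | $8(h_1-R_1)$ |
| $Y$: $G_{w+w'}$ | $-8P\big[D_3\,p\cdot(x+x')\,E[x]\big]$ |

To these we must add their mirrors and the attachment $\hat X_C$ to the middle propagator of $X$. The $P$ integrals fall into three groups, which the appendix evaluates:
$$\begin{aligned}
4s_1P\big[k\cdot U\,E[x]\big]={}&t_3K_1+(s_3-t_3)K_2+(2t_3-t_1)K_3+t_1t_3\kappa_1\\
&+(3s_1s_3-s_3t_3-t_2t_3)\kappa_2-(2\mathcal G+t_1t_3)\kappa_3\\
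&+\big[(s_1-s_3)L_{23}-s_1L_{13}-3s_1\big]\Phi+\tfrac32s_1L_{13}\varphi_3,
\end{aligned}\tag{12}$$
$$\begin{aligned}
-8P\big[D_3\big(k\cdot U+p\cdot(x+x')\big)E[x]\big]\doteq{}&4(2s_3-s_2)V_{21}-8s_3V_{23}-4h_1+7R_1-6E[J_1]\\
&+\tfrac32L_1+8s_3\varphi_2-2(s_1-s_3)\Phi+L_{13}(\chi+L_{12}),
\end{aligned}\tag{13}$$
$$8P\big[D_2\,k\cdot U\,(E[x]-1)\big]\doteq4s_2(2V_{32}-V_{31})+2h_1+R_1+6E[J_1]+\tfrac32L_1+8t_1\varphi_3 . \tag{14}$$
The non-planar attachment is
$$\hat X_C=\sigma\big[s_3(\kappa_1+\kappa_2+\kappa_3-\Phi^2)+2\Phi-\delta\varphi_3\big]+4(s_1-s_3)(V_{21}-V_{31}+V_{32})+\text{mirror}. \tag{15}$$
Both $R_1$ and $E[J_1]$ cancel in the sum. Inserting (A3), (A7) and (A10) gives
$$\begin{aligned}
\hat X+\hat Y\doteq{}&s_3W+\sigma s_3(\kappa_1+\kappa_2+2\kappa_3)+(4\delta+20)s_3\Phi+L_{21}^2+2(h_1+h_2)\\
&+\big[(4s_3-s_1-s_2)(3-\bar L)-\tfrac12(s_2-s_1)L_{21}-s_3\delta\big]\varphi_3,
\end{aligned}\tag{16}$$
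where
$$W=(3s_1+s_2-4s_3)\kappa_1+(s_1+3s_2-4s_3)\kappa_2-3(F_1+F_2+F_3)-2\sigma\Phi^2 . \tag{17}$$
Adding (11),
$$\begin{aligned}
\hat\Sigma_2\doteq{}&s_3W+\big(4\delta+\tfrac{33}2\big)s_3\Phi+4\bar L^2-19\bar L+5L_{21}^2\\
&+\big[\sigma(2\bar L-\tfrac{19}4)-2(s_2-s_1)L_{21}+s_3(\tfrac14-\delta)\big]\varphi_3 .
\end{aligned}\tag{18}$$

**Gauge dependence and vacuum polarization.** Equations (8), (10) and (A21) give $\hat\Sigma_L=-2\bar L-\chi$ and
$$\begin{aligned}
\hat\Sigma_\eta={}&(4-2\bar L)\chi-\bar L\sigma\varphi_3-4\bar L^2+8\bar L-L_{21}^2\\
&+s_3\big[2F_3-(6+\delta)\Phi-\tfrac12\delta\varphi_3+\tfrac14L_{21}(\varphi_1-\varphi_2)\big],\\
\hat\Sigma_{\eta\eta}={}&\bar L^2+\tfrac14L_{21}^2+\bar L\chi+s_3\Phi,\\
\hat\Sigma_f\doteq{}&\tfrac N3\big[(\bar L-\tfrac{11}3)\sigma\varphi_3+(\bar L-\tfrac{13}6)\chi-s_3\Phi+3\bar L^2-19\bar L+\tfrac34L_{21}^2\big].
\end{aligned}\tag{19}$$
At $a=0$, Eqs. (9) and (A22) give the self-energy, and with it the longitudinal vertex:
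$$\begin{aligned}
\frac{\Sigma(p)}{s_1}={}&g\big[4-(2-\eta)L_1\big]+g^2\Big[-\tfrac12(2-\eta)^2L_1^2+\big(\tfrac{19}2-4\eta\big)L_1-\tfrac{91}8+6\zeta_3\\
&-N\big(\tfrac12L_1^2-\tfrac{19}6L_1+\tfrac{149}{24}\big)\Big].
\end{aligned}\tag{20}$$

### C. The Transverse Vertex

Define
$$\rho=\frac{L_{21}}{s_2-s_1},\qquad \vartheta=\frac{\varphi_1-\varphi_2}{s_2-s_1},\qquad \tau_a=\sigma\vartheta-4\rho,\qquad \tau_b=\Phi-\rho+t_3\vartheta . \tag{21}$$
By (A3) and its mirror,
$$\varphi_3=2\rho+s_3\vartheta,\qquad \sigma\varphi_3=2(s_1+s_2)\rho+s_3\tau_a,\qquad \chi=(s_1+s_2)\rho+s_3\tau_b .$$
Substituting (18)–(20) in (4), we obtain $\tau=g\tau^{(1)}+g^2\tau^{(2)}$. The one-loop term is that of [6],
$$\tau^{(1)}=\tau_a-\eta\tau_b , \tag{22}$$
and the two-loop term in the $\overline{\rm MS}$ scheme is
$$\boxed{\begin{aligned}
\tau^{(2)}={}&W+2\eta F_3+\Big[(4-\eta)\delta+\tfrac{33}2-6\eta+\eta^2\Big]\Phi+\Big[\tfrac14-\big(1+\tfrac\eta2\big)\delta\Big]\varphi_3\\
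&-\big(2-\tfrac\eta4\big)L_{21}(\varphi_1-\varphi_2)+(2-\eta)\bar L\,\tau^{(1)}-\tfrac{19}4\tau_a+4\eta\tau_b\\
&+\tfrac N3\Big[\big(\bar L-\tfrac{11}3\big)\tau_a+\big(\bar L-\tfrac{13}6\big)\tau_b-\Phi\Big].
\end{aligned}}\tag{23}$$
It is symmetric in $k$ and $p$ and regular at $k^2=p^2$. It is also regular at $\mathcal G=0$, because $\varphi_i$ and $\kappa_i$ are form factors of the convergent vector integrals (A6) and (A15).

For $N=1$ we can add the interaction $\frac\lambda4(\phi^*\phi)^2$, with $g_\lambda=\lambda/16\pi^2$. Its one-loop vertex graph vanishes. At two loops the sunset adds $\frac12g_\lambda^2\mathcal K^2G$ to $\Sigma$. The only other nonzero graphs have a scalar loop carrying both the external photon and a photon from one scalar leg. They add to $\hat\Sigma$
$$-gg_\lambda\Big\{8P\big[D_3\,p\cdot(2x-x')E[x]\big]-4(h_1-R_1)+\text{mirror}\Big\}.$$
By (A11) and (A13), the addition to $\tau$ is
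$$-\tfrac14g_\lambda^2\,\tau_b-gg_\lambda\big[2s_1\kappa_2+2s_2\kappa_1-4\Phi-L_{13}\varphi_1-L_{23}\varphi_2\big]. \tag{24}$$
This completes the two-loop vertex of the renormalizable massless theory.

## IV. ON THE LIMITS OF THE VERTEX

The following checks are not part of the derivation. We set $\lambda=0$ and write $\mathcal A=1+\hat\Sigma/2$.

**Ward identity.** Only one constant in $\hat\Sigma$ was adjusted. Yet every term of (18) and (19) without a factor $s_3$ cancels in (4) against the separately computed (20), for all $s_1$ and $s_2$.

**Anomalous dimension.** The $\mu$ dependence of the vertex corresponds to
$$\gamma=(\xi-3)g+\big(\tfrac32+\tfrac{11}6N\big)g^2 .$$
For $N=1$ the two-loop coefficient is the known $10/3$; see [16], up to the sign convention for $\gamma$.

**Soft scalar.** Let $N=\eta=0$ and $p\to0$. The leading operator on the soft leg is the covariant derivative of the field. So $\ln\mathcal A$ should depend on $s_1$ as $\ln(1-\Upsilon)$ does, where $\langle A_\mu G_A\rangle=\Upsilon p_\mu S$. The equation of motion gives $\Upsilon$ from the two-point integrals (A22) alone:
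$$\Upsilon=\tfrac32gB+g^2\big(\tfrac{11}4I-\tfrac52B^2+\tfrac74I'+3\zeta_3\big).$$
This predicts the term $(\frac32g+\frac{15}8g^2)L_1$ in $\ln\mathcal A$. Equation (18) gives the same term, on using
$$\Phi\to2-L_{13},\quad \varphi_3\to1-L_{13},\quad \kappa_1\to-L_{13}+\text{const},$$
$$K_{2,3}\to6-3L_{13}+\tfrac12L_{13}^2,\qquad \kappa_{2,3}\to\tfrac14(L_{13}^2-3L_{13}+3).$$

**Sudakov limit.** Continue to $s_3\gg s_1,s_2>0$, where
$$\Phi\to L_{13}L_{23}+2\zeta_2,\quad K_2\to6\zeta_4-3\zeta_3L_{13}+\tfrac12\zeta_2L_{13}^2,\quad \Omega_2\to6\zeta_3-3\zeta_2L_{13}-\tfrac12L_{13}^2L_{23}.$$
The function $K_3$ drops out. For $N=0$ and $\mu^2=s_3$ we find
$$\begin{aligned}
\ln\mathcal A={}&-2g\,(L_1L_2+\bar L+2+2\zeta_2)\\
&+g^2\Big\{2\zeta_2(L_1^2+L_2^2)+\big[2+(28-4\eta)\zeta_2-24\zeta_3\big]\bar L+\text{const}\Big\}.
\end{aligned}\tag{25}$$
The quartic and cubic logarithms exponentiate in every gauge, and so do the double logarithms with rational coefficients.

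## V. ON THE NON-PERTURBATIVE VERTEX

Equation (25) shows that, at fixed $s_1,s_2$ and for every $\xi$,
$$s_3\tau^{(2)}=4\ln^4s_3+O(\ln^3s_3),\qquad s_3\to\infty . \tag{26}$$
The terms proportional to $N$ do not affect this.

The first ansatz of [6] has the form $c_a\tau_a+c_b\tau_b$, with coefficients built from $S(k)$ and $S(p)$. Whether it holds at order $e^4$ was left open there. It does not. Both $s_3\tau_a$ and $s_3\tau_b$ are $O(\ln^2s_3)$, so (26) excludes every choice of $c_a,c_b$ independent of $q^2$.

The second ansatz of [6] shifts the exponents in the one-loop parameter integral by the anomalous dimension. It was designed to give the leading ultraviolet logarithm, which is the term $(3-\xi)\bar L\tau^{(1)}$ of (23). Its whole order-$e^4$ term vanishes at $\xi=3$, however, while (26) does not.

A form that is correct through two loops at all momenta is
$$\tau=\left[\frac{S^{-1}(k)S^{-1}(p)}{k^2p^2}\right]^{1/2}\Big\{g\tau^{(1)}+g^2\big[\tau^{(2)}+\big(4-(3-\xi)\bar L\big)\tau^{(1)}\big]\Big\}. \tag{27}$$
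For $N=0$ the braces do not depend on $\mu$, so (27) renormalizes like $S^{-1}$. Beyond two loops it is only an ansatz.

## APPENDIX

**Subsidiary quantities.** Let $(a,b,c)$ be a permutation of $(1,2,3)$. Put the origin at $y_c$ and write $a,b$ also for the vectors $y_a,y_b$. Set
$$u=a^2=s_b,\quad b^2=s_a,\quad v=(a-b)^2=s_c,\quad t=a\cdot b=t_c,\quad \ell_0=L_{ba},\quad \ell_1=L_{ca}.$$
With $z\bar z=u/b^2$ and $(1-z)(1-\bar z)=v/b^2$, define
$$\begin{aligned}
\Phi&=\frac{2\mathrm{Li}_2(z)-\ell_0\mathrm{Li}_1(z)-(z\to\bar z)}{s_a(z-\bar z)},\\
K_c&=\frac{6\mathrm{Li}_4(z)-3\ell_0\mathrm{Li}_3(z)+\frac12\ell_0^2\mathrm{Li}_2(z)-(z\to\bar z)}{s_a(z-\bar z)},\\
\Omega_c&=6\mathrm{Li}_3(z)-3\ell_0\mathrm{Li}_2(z)+\tfrac12\ell_0^2\mathrm{Li}_1(z)+(z\to\bar z).
\end{aligned}\tag{A1}$$
By [10], $\Phi=\int_x1/(D_1D_2D_3)$ and $K_c=K_c[1]$, where
$$K_c[n]=\int_{x,x'}\frac{n}{(x-a)^2\,x^2\,(x-x')^2\,x'^2\,(x'-b)^2}.$$
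The function $\Omega_c/12$ is the single-valued trilogarithm, whose three-term relation reads $\Omega_1+\Omega_2+\Omega_3=12\zeta_3$. We also use
$$\begin{gathered}
\varphi_i=\frac{s_it_i\Phi+s_iL_i-t_jL_l-t_lL_j}{\mathcal G},\qquad \kappa_i=\frac{t_iK_i-\frac12\Omega_i}{\mathcal G},\qquad F_i=K_i+t_i\kappa_i,\\
\chi=s_3\Phi+t_3\varphi_3,\qquad R_i=t_i\Phi+\tfrac12L_{ji}L_{li},\qquad h_i=\tfrac12L_i^2-3L_i .
\end{gathered}\tag{A2}$$
These satisfy
$$\varphi_i=-2s_i\frac{\partial\Phi}{\partial s_i},\qquad \varphi_1+\varphi_2+\varphi_3=2\Phi,\qquad s_3\varphi_2+t_1\varphi_3=s_3\Phi+L_{21}. \tag{A3}$$

**Laplace equations.** Let $\partial=\partial/\partial a$ and $\Lambda=\partial^2/4$, and set $b^2=1$. On scalar functions $\Lambda=(z-\bar z)^{-1}\partial_z\partial_{\bar z}(z-\bar z)$. Differentiating (A1) gives
$$\begin{gathered}
\Lambda\Phi=-\frac1{uv},\qquad (a\cdot\partial+1)\Phi=-\frac{\ell_0}v,\qquad b\cdot\partial\Phi=\frac{\ell_1}u-\frac{\ell_0}v,\\
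(a\cdot\partial+1)K_c=-\tfrac12\ell_0\Phi,\qquad b\cdot\partial K_c=-\frac{\Omega_c+t\ell_0\Phi}{2u},\\
a\cdot\partial\Omega_c=\ell_0\ell_1-\frac{t_a\ell_0^2}v,\qquad b\cdot\partial\Omega_c=\frac{6\mathcal G\Phi+t\ell_0\ell_1}u+\frac{t_b\ell_0^2}v,\\
\Lambda\Omega_c=-\frac{3t\Phi}u+\frac{\ell_1(\ell_0+4)}{2u}-\frac{\ell_0^2}{2v}-\frac{2t_a\ell_0}{uv}.
\end{gathered}\tag{A4}$$
With $M=\frac14(\Omega_c+t_b\ell_0\Phi+2R_b)$, the product rule then yields
$$\begin{gathered}
\Lambda(\ell_0\Phi)=-\frac{2\ell_0}{uv},\qquad \Lambda R_a=\Phi,\qquad \Lambda M=-\frac{t\Phi}u,\\
\Lambda\big[8tM+v(\ell_0-1)\Phi-6R_a+2t_bR_b-\ell_0\big]=-\frac{16t^2\Phi}u .
\end{gathered}\tag{A5}$$
An integral $\int_xn(x)/(x-a)^2$ has $\Lambda$ equal to $-n(a)$. The solutions used below have at most logarithmic singularities and grow more slowly than $|a|$. By Liouville's theorem each equals its integral up to a constant, and the constant is zero when both vanish at infinity.

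**The triangle integrals.** Cancelling denominators gives
$$\int_x\frac{2x}{x^2(x-a)^2(x-b)^2}=\varphi_aa+\varphi_bb . \tag{A6}$$
The first two equations of (A5), with the elementary value of the second integral at $a=0$, give
$$\int_x\frac{\beta(x)}{x^2(x-a)^2(x-b)^2}=\big[2-\tfrac12(L_a+L_b)\big]\Phi,\qquad \int_x\frac{\beta(x-a)}{x^2(x-b)^2}\doteq h_a-R_a .$$
Hence inserting $\beta(x)$ in (A6) gives $[3-\frac12(L_a+L_b)](\varphi_aa+\varphi_bb)-(a+b)\Phi$. For $\Theta_i=\int_x2E[x-y_2]\,\beta(x-y_i)/(D_1D_2D_3)$ this means
$$\Theta_2=\big[3-\tfrac12(L_1+L_3)\big]\varphi_3-\Phi,\qquad \Theta_3=(3-\bar L)\varphi_3, \tag{A7}$$
and $\Theta_1$ is the mirror of $\Theta_2$.

Of the vector $J_a=\int_x\beta(x-a)(x-\frac12b)/[x^2(x-b)^2]$ we need only
$$b\cdot J_a\doteq\tfrac14(vL_c-uL_b),\qquad E[J_3]\doteq-\tfrac14(\chi+2\bar L). \tag{A8}$$
The first follows by cancelling denominators. For the second, Feynman parameters show that the coefficient of $a$ in $J_a$ is, up to a constant, twice the $\delta_{\mu\nu}$ coefficient of the rank-two triangle. Standard reduction [17] gives it as $-\frac12L_3-\frac14(s_2\varphi_1+s_1\varphi_2)$, which is the stated value.

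**The $K$ integrals.** Cancelling denominators gives $a\cdot K_c[x]=\frac12(uK_c-R_a)$, and (A5) gives $b\cdot K_c[x]=M$. Therefore
$$K_c[x]=\tfrac12aK_c+\tfrac12(ta-ub)\kappa_c+\tfrac12(b-a)\Phi+\tfrac14\ell_0\big[(\varphi_a-\Phi)a+\varphi_bb\big]. \tag{A9}$$
Exchanging $a$ and $b$ gives $K_c[x']$. The projections $V_{ca}=E[K_c[x]]$ are
$$\begin{aligned}
V_{21}&=-\tfrac12s_3\kappa_2+\tfrac12\Phi-\tfrac14L_{13}\varphi_3,\\
V_{23}&=\tfrac12F_2-\tfrac12\Phi+\tfrac14L_{13}(\varphi_3-\Phi),\\
V_{31}&=-\tfrac12K_3+\tfrac12t_1\kappa_3+\tfrac14L_{21}(\varphi_3-\Phi),
\end{aligned}\tag{A10}$$
together with their mirrors. From $2a\cdot x=u+x^2-(x-a)^2$,
$$\begin{aligned}
K_c[(a\cdot x)x]&\doteq\tfrac12uK_c[x]+\tfrac14\big[ah_a-(a+\tfrac12b)R_a+J_a-\tfrac14bL_a\big],\\
K_c[(a\cdot x)x']&\doteq\tfrac12uK_c[x']+\tfrac12\big[J_a-\tfrac12bR_a-\tfrac14bL_a\big].
\end{aligned}\tag{A11}$$
Exchanging $a$ and $b$ in the second line gives $K_c[(b\cdot x')x]$. To get $K_c[(a\cdot x')x]$ we use
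$$K_c[x\wedge x']=\tfrac12\varphi_c\,a\wedge b . \tag{A12}$$
Indeed, by (A6), $\Lambda$ of the left side is $-\varphi_b\,a\wedge b/(2u)$. The right side is the triangle with numerator $(x-a)\wedge(x-b)$, so its $\Lambda$ is $\frac12(a-b)\wedge\partial\Phi$. The two agree by (A3), and both sides vanish at infinity.

The last tensor is
$$16K_c[(b\cdot x)x]\doteq8Ma+(4h_a-2L_a-4R_a)b+Q, \tag{A13}$$
$$a\cdot Q=v\ell_1-u\ell_0-2b^2R_a,\qquad b\cdot Q=b^2\big[v(\ell_0-1)\Phi-2R_a-\ell_0\big]+2t_bR_b .$$
Its contraction with $a$ follows from (A11) and (A8), up to a polynomial. Its contraction with $b$ follows from (A5), up to a function of $b$ alone. These remainders are fixed, up to a polynomial vector, by requiring $a\cdot Q=z\,b\cdot Q$ when $a=zb$. The stated expressions satisfy this, since there $b^2\Phi=-\ell_1/z-\ell_0/(1-z)$. For $(a,b,c)=(1,3,2)$,
$$E[Q]=2(s_1-s_3)\Phi-L_{13}(\chi+L_{12})-\chi-L_{21}.$$

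The left sides of (13) and (14) are $-8E$ of, respectively,
$$K_2\big[\big(t_3+(2b-a)\cdot x+(2a-b)\cdot x'\big)x\big]\quad\text{with } a=-q,\ b=p,$$
$$K_3\big[(a\cdot x-2a\cdot x')x\big]\quad\text{with } a=-k,\ b=-p .$$
Substituting (A11)–(A13) gives their right sides.

**The planar integrals.** Let $P_c[n]$ have the denominator $D_1D_2D_3(x-x')^2D_a'D_b'$, so that $P=P_1$. The magic identity [13] states that for any fourth point $y$
$$s_c\,P_c\Big[\frac1{(x'-y)^2}\Big]=K_c\Big[\frac{y^2}{(x-y)^2(x'-y)^2}\Big].$$
The first two terms of its expansion at large $y$ converge, and give
$$s_cP_c[1]=K_c,\qquad s_cP_c[x']=K_c[x+x']. \tag{A14}$$
In particular
$$2E\big[P_3[x'-y_2]\big]=2(K_3+V_{31}+V_{32})/s_3=\kappa_3 . \tag{A15}$$
From (A9), (A14) and the two-point value $P[D_1]=6\zeta_3/s_1$,
$$\begin{aligned}
s_1P[k\cdot U]&=\tfrac12(s_2K_1-s_1K_2-\Omega_1+t_3L_{23}\Phi)+3\zeta_3,\\
P[D_1\,k\cdot U]&=3\zeta_3t_3/s_1,\\
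P[D_2\,k\cdot U]&=\tfrac12(\Omega_3-s_2K_3+t_1L_{12}\Phi+3R_1),\\
P[D_3\,k\cdot U]&=\tfrac34\Omega_2-(t_2+\tfrac12s_3)K_2+\tfrac14(2t_1-t_3)L_{13}\Phi+\tfrac32(R_1+R_3).
\end{aligned}\tag{A16}$$
Combine these using $2\mathcal GE[x-y_2]=s_3t_3+t_2D_1+t_1D_2-s_3D_3$. Then eliminate $\zeta_3$ by the three-term relation and $\Omega_i$ by (A2). The factor $\mathcal G$ divides out, leaving (12).

**The non-planar integral.** Let $(p_1,p_2,p_3)=(p,-k,q)$. The graph has two internal vertices, which receive momenta $l_i=\frac12p_i+r_i$ and $l_i'=\frac12p_i-r_i$ from the three external ones, with $\sum r_i=0$. Write $C[n]$ for the integral with denominator $\prod l_i^2l_i'^2$. By [10], $C[1]=\Phi^2$ and $C[l_i^2]=K_i$. We claim that
$$C[l_1\wedge l_2]=\tfrac12(\kappa_1+\kappa_2+\kappa_3)\,p_1\wedge p_2 . \tag{A17}$$

Start from the algebraic identity, with determinants over $i,j=1,2$,
$$\det(l_i\cdot p_j)-\tfrac12\sum_it_il_i^2=\det(l_i\cdot l_j')-\tfrac14\sum_il_i^2\,(l_j'^2+l_l'^2-l_i'^2). \tag{A18}$$
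In coordinate space the graph is a product of two copies of $\Phi(x_1,x_2,x_3)$, on which $l_i$ and $l_i'$ act as derivatives. With $Z=x_{12}^2x_{13}^2x_{23}^2$,
$$l_i^2\,\Phi=4x_{jl}^2/Z,\qquad (l_1\wedge l_2)\,\Phi=-4\,x_{13}\wedge x_{23}/Z .$$
The second formula is the six-dimensional star-triangle relation with indices $(2,2,2)$, as Feynman parameters show. Both terms on the right of (A18) thus equal $16\det(x_{i3}\cdot x_{j3})/Z^2$, and they cancel at separated points.

The left side of (A18) consists of total derivatives of locally integrable functions. At a small separation $r$ between two points, there is one derivative in that separation on terms $O(r^{-2}\ln r)$, or two on terms $O(\ln r)$. No surface term arises, so the distribution is supported at $x_1=x_2=x_3$. By homogeneity its Fourier transform is a constant. For collinear momenta the determinant vanishes and $t_iK_i=\Omega_i/2$, so the constant is $-3\zeta_3$. This proves (A17).

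Now put $\Delta_i=l_i^2-l_i'^2$ and $\omega=r_1\cdot p_2-r_2\cdot p_1$. The numerator of $\hat X_C$ is
$$(s_2-s_3-2\omega-\Delta_2+\Delta_3)(s_1-s_3-2\omega-\Delta_3+\Delta_1)\,E[-2r_3].$$
Only its part quadratic in $r$ survives, since the denominator is even under $r\to-r$. We have $C[r_3\wedge r_1]=C[l_1\wedge l_2]-\frac14\Phi^2p_1\wedge p_2$. Contracting this with $T$ and $q$ gives
$$2C\big[\omega E[r_3]\big]=s_3\big[2(\kappa_1+\kappa_2+\kappa_3)-\Phi^2\big]+C\big[(\Delta_2-\Delta_1-\Delta_3)E[r_3]-2\Delta_3E[r_1]\big].$$
The remaining terms are $K$ integrals. For $i=1,2,3$ in turn,
$$C\big[\Delta_iE[r_3]\big]=-2V_{12},\quad 2V_{21},\quad 2(V_{31}-V_{32}),$$
and $C[\Delta_3E[r_1]]=K_3+2V_{32}$. With (A10) this gives (15).

**The $\mathcal L$ integrals.** Here $\mathcal K$ and $\mathcal L$ act on $\hat O$ by convolution of $(T\cdot p)\hat O$ in $p$, with $T$ and $q$ held fixed. Let $\mathcal D=p\cdot\partial_p+2$. The kernel identity
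$$\frac{p^2-x^2}{(p-x)^4}=-(p\cdot\partial_p+1)\frac1{(p-x)^2}$$
and the commutator $[\mathcal D,\mathcal L]=2$ give
$$s_1\mathcal L\hat O=\mathcal L(s_1\hat O)-\mathcal{DK}\hat O,\qquad s_1\mathcal L^2\hat O=\mathcal L^2(s_1\hat O)-2\mathcal{DKL}\hat O+2\mathcal K\hat O, \tag{A19}$$
together with their mirrors.

Fourier transformation of powers gives $e^{\nu\mathcal L}s_j^{-1}=e^{\nu L_j}/[(1+\nu)s_j]+O(\nu^3)$ for $j=1,2$. For values at $a=0$ the factor $1+\nu$ is absent. It also shows that the kernels $\ln(w^2/\mu^2)/w^2$ and $\ln(w^2/\mu^2)/w^4$ are $\mathcal{KL}$ and $\frac12\mathcal L^2+\mathcal L$, the latter up to a contact term. Hence $\mathcal L\varphi_3=2\varphi_3-\Theta_3=(\bar L-1)\varphi_3$. From (A4),
$$\begin{gathered}
\mathcal D\Phi=\Phi-L_{13}/s_2,\qquad s_2\mathcal D\varphi_3=\chi+L_{21}-2,\\
s_2\mathcal D\kappa_2=-\tfrac12L_{13}\varphi_2,\qquad s_2\mathcal D\kappa_3=F_3-3\Phi+\tfrac12L_{21}(\Phi-\varphi_2).
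\end{gathered}\tag{A20}$$
The operator $\mathcal K$ maps $\hat G$, $\varphi_3/s_1$, $\varphi_3/(s_1s_2)$ and $\beta_1\hat G$ to $\varphi_3$, $2V_{21}$, $\kappa_3$ and $\Theta_2$. So (A19) gives
$$\begin{aligned}
s_1s_2\,\mathcal L\hat G&=2\bar L-\chi,\\
s_1s_2\,\mathcal L^2\hat G&=2\bar L^2+\tfrac12L_{21}^2-2\bar L\chi+2s_3\Phi,\\
s_1\,\mathcal L(\varphi_3/s_1)&=(\bar L+\tfrac12L_{13})\varphi_3-\Phi,\\
s_1s_2\,\mathcal L\big(\varphi_3/(s_1s_2)\big)&=(\bar L+\tfrac12\delta)\varphi_3+2\Phi-F_3-\tfrac14L_{21}(\varphi_1-\varphi_2),\\
s_1s_2\,\mathcal L\big((\beta_1+\beta_2)\hat G\big)&=8\bar L-4\bar L^2-\tfrac12L_{21}^2-(6-2\bar L+\delta)\chi+2t_3\varphi_3+(s_1+s_2)\Phi .
\end{aligned}\tag{A21}$$

**The two-point integrals.** Let $I=\int_xB(x)/(D_2D_3)$ and $I'=(\mathcal K^2G)(p)/s_1$. The one-loop formula for powers gives
$$I=\tfrac12B^2\big[1+\epsilon+3\epsilon^2+O(\epsilon^3)\big],\qquad I'=-\frac{\epsilon I}{2-3\epsilon},\qquad \int_x\frac{B(x)}{D_2^2D_3}=-\frac{1-3\epsilon}{1+\epsilon}\,\frac I{s_1}. \tag{A22}$$
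Cancelling denominators in (7) gives $X(p)=s_1(6\zeta_3+4I+6I')$ and $Y(p)=-6s_1(I+I')$. Thus
$$\Sigma_2(p)=s_1\big[2I-3B^2+(2d-1)I'+6\zeta_3\big]+O(\epsilon).$$
In (8) one uses $f=N[1/(3\epsilon)-B/(d-1)]$. Minimal subtraction then gives (20).
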